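\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
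\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\DR}{DR}

\title[Standard Modules over an Arbitrary Base Ring]{Cohomology of Standard Modules over \\ an Arbitrary Base Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The duality theorem of Hecht, Mili\v ci\'c, Schmid and Wolf identifies cohomologically induced modules with the cohomology of direct images from $K$-orbits. Kitchen extended it to partial flag varieties, and Oshima to other complex homogeneous spaces. We prove it over every commutative ring, for smooth affine groups that need not be reductive and for arbitrary coefficient modules. The stabilizer is assumed to be smooth, and this cannot be dropped. We also find the optimal bound, uniform in the coefficients, for the higher direct images in the resulting spectral sequence. In positive characteristic it is attained by every finite-dimensional restricted module. Finally, we show that the spectral sequence can have a nonzero differential on any page.
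\end{abstract}

\maketitle

\section{Introduction}

This paper removes the complex base field from the duality theorem of \cite{kit}, and determines how far the direct image in that theorem can be from exact. Over a commutative ring there are two constructions of Harish-Chandra modules. Hayashi \cite{h-dg,h-flat} defines derived Zuckerman functors, and Hayashi and Januszewski \cite{hj} define direct images of twisted $\sD$-modules. In \cite{hj} the first construction is set aside as hard to analyze because of torsion, and the two are compared after extending scalars to $\CC$. We show that they agree over the ring itself, provided the Zuckerman functor is formed with the full stabilizer of a point of the orbit.

\subsection{Main Theorem}

We begin with the known result. Let $(\fg,K)$ be the Harish-Chandra pair of a real reductive group, and let $i:Q\to X$ be the inclusion of a $K$-orbit of dimension $d$ in a partial flag variety. Let $x\in Q$ have stabilizers $\fp$ in $\fg$ and $S$ in $K$. Write $\G_{K,S}$ for the Zuckerman functor and $\ind_\fp^\fg$ for $\U(\fg)\otimes_{\U(\fp)}(\text{ - })$.

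\begin{thm}[\cite{kit}, Theorem 1.2]\label{old}
Let $\tau$ be an equivariant twisted connection on $Q$ with fiber $V$ at $x$, and put $V^\#=V\otimes\det(\fg/\fp)$. Then $\R\G(X,i_+\tau)$ is the equivariant derived Zuckerman functor of $\ind_\fp^\fg V^\#$, shifted by $d$, and there is a spectral sequence
\[
\rH^r(X,\R^qi_+\tau)\Longrightarrow \R^{d+r+q}\G_{K,S}(\ind_\fp^\fg V^\#).
\]
\end{thm}

\noindent In \cite{kit} the sheaves are first pulled back to the full flag variety, which does not change their cohomology. The case of the full flag variety is the theorem of \cite{hmsw}; see also \cite{chang,mp}. The most general version we know is due to Oshima \cite{osh}. He allows any complex homogeneous space $G/H$ and any $(\fh,S)$-module $V$, with $K$ reductive, after choosing an extension of $V$ to the formal neighborhood of $Q$. His proof passes to a Levi factor of $S$, and Example \ref{levi} shows that this step fails over $\ZZ$.

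From now on $k$ is any nonzero commutative ring, and we assume the following.
\begin{enumerate}
\item[(H1)] $G$ and $K$ are smooth affine group schemes over $k$, and $H\subset G$ is a smooth closed subgroup. We are given a homomorphism $K\to G$ which is injective on Lie algebras in every fiber.
\item[(H2)] $S=K\times_GH$ is smooth, the fppf quotients $X=G/H$ and $Q=K/S$ are schemes, and $Q$ has constant relative dimension $d$.
\end{enumerate}
Over a field of characteristic zero, (H2) is automatic. Let $i:Q\to X$ be the natural map. An $(\fh,S)$-module $V$ gives an equivariant sheaf $\sV$ on $Q$. Its direct image $i_+\sV$ is defined in \S\ref{dirim}, without auxiliary choices. When $\fh$ acts by scalars it is the usual direct image of a twisted $\sD$-module, with crystalline differential operators as in \cite{hj}. Put $V^\#=V\otimes\det(\fg/\fh)$.

\begin{thm}[Main Theorem]\label{main}
For every $(\fh,S)$-module $V$, and more generally every bounded below complex of them, there is an isomorphism
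\[
\R\G(X,i_+\sV)\simeq \R\G_{K,S}(\ind_\fh^\fg V^\#)[d]
\]
in $\mathrm D^+(\fg,K)$. For a module $V$ it gives a convergent spectral sequence of $(\fg,K)$-modules
\begin{equation}\label{ss}
E_2^{r,q}=\rH^r(X,\R^qi_+\sV)\Longrightarrow \R^{d+r+q}\G_{K,S}(\ind_\fh^\fg V^\#).
\end{equation}
\end{thm}

\noindent The theorem is false without smoothness of $S$ (Example \ref{nonsmooth}). Its proof shows that $\R\G_{K,S}$ commutes with arbitrary base change on flat modules (Corollary \ref{bc}). It also shows that for closed orbits with a rational point, the projective integral models of \cite{hj} are derived Zuckerman modules (Corollary \ref{dedekind}).

One would like to know which $q$ can occur in \eqref{ss}. Let $c$ be the largest $q$ such that $\R^qi_*\sF\ne0$ for some quasi-coherent sheaf $\sF$ on $Q$. By Serre's criterion, $c=0$ exactly when $i$ is affine. Over a field of characteristic $p$, call $V$ \emph{restricted} if $\eta^p-\eta^{[p]}$ acts by zero for all $\eta\in\fh$. Every $H$-module is restricted.

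\begin{thm}[Amplitude Theorem]\label{amp}
\leavevmode
\begin{enumerate}
\item We have $\R^qi_+\sV=0$ for all $V$ and all $q>c$.
\item We have $\R^ci_+\sV\neq0$ for $V=\U(\fh)\otimes_{\U(\fs)}k$.
\item If $k$ is a field of positive characteristic, then $\R^ci_+\sV\ne0$ for every nonzero finite-dimensional restricted $V$.
\end{enumerate}
\end{thm}

\noindent Thus $i_+$ is exact on all coefficient modules if and only if $Q$ is affinely embedded, and in positive characteristic the structure sheaf alone detects this. In the setting of Theorem \ref{old} we bound $c$ explicitly in terms of roots (Theorem \ref{roots}). One cannot replace \eqref{ss} by a direct sum decomposition: for each $n\ge2$ there is an orbit and a line bundle for which the differential on the $n$th page is nonzero (Example \ref{nondeg}).

Two questions are not settled here. We have no closed formula for $c$ in general. Moreover, part (3) is false over $\CC$ (Example \ref{torsion}), and we do not determine the top nonzero $\R^qi_+\tau$ for an individual complex connection.

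\subsection{Contents of Paper}
Section 2 fixes notation and defines $i_+$. Section 3 computes the derived Zuckerman functors by a de Rham complex on $Q$. For complex reductive groups this is the formula of Duflo and Vergne \cite{dv}, which also underlies the functors of \cite{mp} and \cite{kit}. The point here is to prove it without complete reducibility or any finiteness assumption on $k$. In \S4 we show that for an induced module this complex resolves the standard sheaf, and deduce Theorem \ref{main}. Section 5 proves Theorem \ref{amp} and the bound in terms of roots, and ends with examples.

\section{Equivariant Sheaves and Direct Images}

This section collects standard constructions in the generality we need. Unadorned tensor products of modules are over $k$, and those of quasi-coherent sheaves on $Q$ are over $\sO_Q$.

\subsection{Definitions}\label{defs}
The schemes $X$ and $Q$ are smooth, separated and quasi-compact. The map $i$ is a monomorphism of finite presentation, so it is quasi-affine by Zariski's main theorem. Since $S$ is smooth, $\fk/\fs\to\fg/\fh$ is injective in every fiber. Hence
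\[
N=\fg/(\fk+\fh)
\]
is a finitely generated projective $k$-module. The same holds for $\fg/\fh$, $\fg/\fk$, $\fk/\fs$ and $\fh/\fs$.

A $K$-module is an $\sO(K)$-comodule. A $(\fg,K)$-module is a $K$-module with an equivariant action of $\fg$ whose restriction to $\fk$ is the differential of the $K$-action. Modules for the other pairs are defined in the same way. They form Grothendieck abelian categories, and $\G_{K,S}$ is the right adjoint of restriction from $(\fg,K)$-modules to $(\fg,S)$-modules \cite{h-dg,h-flat}.

Let $\mathfrak a\subset\mathfrak b$ be one of the four inclusions of Lie algebras above. By the Poincar\'e--Birkhoff--Witt theorem, the degree filtration $F_\bullet$ satisfies
\begin{equation}\label{pbw}
\mathrm{gr}_n\big(\U(\mathfrak b)\otimes_{\U(\mathfrak a)}M\big)=\Sym^n(\mathfrak b/\mathfrak a)\otimes M .
\end{equation}
In particular induction is exact, so restriction from $(\mathfrak b,S)$-modules to $(\mathfrak a,S)$-modules preserves injectives. Also, $\U(\mathfrak a)$ is a direct summand of the right $\U(\mathfrak a)$-module $\U(\mathfrak b)$.

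Let $\pi:K\to Q$ be the projection. For an $S$-module $M$, let $\sL(M)$ be the quasi-coherent sheaf whose sections over an affine open $U$ are
\[
(\sO(\pi^{-1}U)\otimes M)^S,
\]
that is, the functions $F$ with $F(as)=s^{-1}F(a)$; see \cite[I.5]{jan}. Its global sections form the induced module $\Ind_S^KM$. Since $\pi^*\sL(M)=\sO_K\otimes M$, the functor $\sL$ is exact and commutes with tensor products and base change. If $M$ is a $K$-module, we identify $\sO_Q\otimes M$ with $\sL(M)$ by $m\mapsto(a\mapsto a^{-1}m)$. The tangent sheaf of $Q$ is $\sL(\fk/\fs)$.

\begin{lem}\label{acyc}
Let $M$ be an injective $S$-module, and let $E$ be an $S$-module which is finitely generated and projective over $k$. Then $\sL(E\otimes M)$ has no higher cohomology.
\end{lem}
\begin{proof}
The module $M'=E\otimes M$ is injective, because $E^*\otimes(\text{ - })$ is exact. It is therefore a direct summand of $\sO(S)\otimes M'$, with $S$ acting on the first factor only. The sheaf associated with the latter is $\pi_*(\sO_K\otimes M')$, and both $\pi$ and $K$ are affine.
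\end{proof}

\subsection{Group Actions on Cohomology}\label{actions}
The group $K$ acts on $\sL(M)$ by left translation. We write $\ell_\xi$ for the differential of this action, and $r_\xi$ for the differential of right translation on $K$.

Every cohomology group below is the hypercohomology of a bounded complex of quasi-coherent sheaves with $k$-linear differentials. It is computed by the \v Cech complex of a finite affine cover, so it commutes with flat extensions $k\to k'$. The group $K(k')$ acts on the extended schemes and sheaves. It therefore acts on the extended cohomology, functorially in $k'$. Such a system of actions is a $K$-module structure \cite[Lemma 2.2.1]{h-flat}. Taking $k'=k[\epsilon]/(\epsilon^2)$ shows that its differential is induced by $\ell$.

\subsection{Direct Image}\label{dirim}
Let $\U_X=\sO_X\otimes\U(\fg)$ be the enveloping algebra of the action of $\fg$ on $X$, so that $\xi f-f\xi=\ell_\xi f$. It has an anti-automorphism $\iota$ which fixes $\sO_X$ and sends $\xi$ to $-\xi$. Put
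\[
\fg_Q=\sL(\fk+\fh)\subset\sO_Q\otimes\fg .
\]
This is the Lie algebroid of sections whose associated vector field is tangent to $Q$. It is the sum of $\sO_Q\otimes\fk$ and the ideal $\fh_Q=\sL(\fh)$. The sheaf $i^*\U_X=\sO_Q\otimes\U(\fg)$ is a right $i^{-1}\U_X$-module, with a commuting left action of $\fg_Q$. A section $s=\sum f_j\otimes\xi_j$ of $\fg_Q$ acts by
\[
s(f\otimes u)=s(f)\otimes u+\textstyle\sum ff_j\otimes\xi_ju .
\]

Let $V$ be an $(\fh,S)$-module. Then $\fg_Q$ acts on $\sV=\sL(V)$, with $\fk$ acting by $\ell$ and $\fh_Q$ acting pointwise. These two actions agree on $\sL(\fs)$ because $V$ is an $(\fh,S)$-module. The sheaf
\[
\sM=\omega_{Q/X}\otimes\sV=\omega_Q\otimes\sL(V^\#)
\]
is then a right $\fg_Q$-module in the usual way. Explicitly, $m\cdot\xi=-\ell_\xi m$ for $\xi\in\fk$, and $m\cdot\eta=-\eta m$ for $\eta\in\fh_Q$, where $\eta$ acts on the factor $\sL(V^\#)$.

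\begin{defn}
The \emph{standard sheaf} of $V$ is
\[
\sI(V)=\sM\otimes_{\U(\fg_Q)}i^*\U_X,
\]
regarded as a left $i^{-1}\U_X$-module through $\iota$. The \emph{direct image} is $i_+\sV=\R i_*\sI(V)$.
\end{defn}

Suppose $\fh$ acts on $V$ by an $H$-invariant linear form $\lambda$, and let $\sD$ be the homogeneous tdo obtained from $\U_X$ by specializing the stabilizer subalgebras to $\lambda$. Then $\fh_Q$ acts on $\sM$ by scalars. The tensor product is unchanged if we divide $\U(\fg_Q)$ and $i^*\U_X$ by the corresponding relations. The quotients are the inverse image of the opposite tdo of $\sD$ and its transfer bimodule, and by \eqref{pbw} the second is locally free over the first. So we recover the direct image of \cite[Definition 2.1]{kit} and \cite{hj}.

\section{The Zuckerman Functor}

In this section $W$ is an arbitrary $(\fg,S)$-module.

\subsection{The de Rham Complex}
For $U\subset Q$ affine, $\sO(\pi^{-1}U)\otimes W$ is a $(\fk,S)$-module, with right translation on the first factor. Its relative Lie algebra cochains form a complex of sheaves $\DR(W)$, with terms
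\[
\DR^j(W)=\sL\big(\Hom(\wedge^j(\fk/\fs),W)\big)=\Omega_Q^j\otimes\sL(W)
\]
and differential
\begin{align}\label{diff}
(\nabla F)(\eta_0,\dots,\eta_j)={}&\sum_m(-1)^m(r_{\eta_m}+\eta_m)F(\dots,\hat\eta_m,\dots)\\
&+\sum_{m<n}(-1)^{m+n}F([\eta_m,\eta_n],\dots,\hat\eta_m,\dots,\hat\eta_n,\dots).\notag
\end{align}
This is the de Rham complex of a flat connection on $\sL(W)$. The functor $\DR$ is exact, and $\nabla$ commutes with the action of $K$.

Define an $\sO_Q$-linear, $K$-equivariant action $\mu$ of $\fg$ by
\[
(\mu(\xi)F)(a)=(\Ad(a^{-1})\xi)\,F(a).
\]
It commutes with $\nabla$, because $r_\eta(\Ad(a^{-1})\xi)=-[\eta,\Ad(a^{-1})\xi]$. For $\xi\in\fk$, let $\bar\xi$ be the vector field $a\mapsto\Ad(a^{-1})\xi \bmod\fs$ on $Q$, and let $\iota_\xi$ be contraction with $\bar\xi$. These vector fields generate the tangent sheaf. Since $r_{\Ad(a^{-1})\xi}=-\ell_\xi$ at the point $a$, we have $\nabla_{\bar\xi}=\mu(\xi)-\ell_\xi$ on $\sL(W)$. Cartan's formula extends this to all degrees:
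\begin{equation}\label{cartan}
\nabla\iota_\xi+\iota_\xi\nabla=\mu(\xi)-\ell_\xi .
\end{equation}
Consequently the hypercohomology groups $\rH^j(Q,\DR(W))$ are $(\fg,K)$-modules.

\subsection{Derived Functors}

\begin{thm}\label{derham}
There are natural isomorphisms of $(\fg,K)$-modules
\[
\R^j\G_{K,S}(W)\simeq\rH^j(Q,\DR(W)).
\]
\end{thm}
\begin{proof}
The right side is a $\delta$-functor of $W$. It suffices to identify it in degree zero, and to show that it vanishes in positive degrees when $W$ is injective.

By \eqref{cartan}, $\rH^0(Q,\DR(W))$ is the submodule of $\Ind_S^KW$ on which $\mu$ and $\ell$ agree on $\fk$. Let $E$ be a $(\fg,K)$-module. Frobenius reciprocity sends an $S$-map $\phi:E\to W$ to the $K$-map
\[
e\mapsto\big(a\mapsto\phi(a^{-1}e)\big).
\]
This map is $\fg$-linear exactly when $\phi$ is, and in that case its image lies in the submodule just described. Hence $\rH^0(Q,\DR(\text{ - }))$ is right adjoint to restriction.

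Now let $W$ be injective. By \S\ref{defs} it is injective as a $(\fk,S)$-module and as an $S$-module. By Lemma \ref{acyc}, the hypercohomology is computed by the complex of $K$-modules $C^\bullet=\G(Q,\DR(W))$. For any $K$-module $E$, Frobenius reciprocity gives
\[
\Hom_K(E,C^j)=\Hom_S(\wedge^j(\fk/\fs)\otimes E,W)=\Hom_{\fk,S}(B_j,W),
\]
where
\[
B_j=\U(\fk)\otimes_{\U(\fs)}\big(\wedge^j(\fk/\fs)\otimes E\big).
\]
Under this identification $r_\eta$ becomes precomposition with $-\eta$ on $E$. So \eqref{diff} is induced by the differential of the standard complex $B_\bullet\to E$.

The standard complex is a resolution over any ring. Indeed, by \eqref{pbw} its associated graded complex is the Koszul resolution $\Sym(\fk/\fs)\otimes\wedge^\bullet(\fk/\fs)\to k$ tensored with $E$, and the Koszul resolution is split over $k$. Since $W$ is an injective $(\fk,S)$-module, $\Hom_K(E,C^\bullet)$ is exact in positive degrees for every $E$.

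Fix $j>0$ and take for $E$ the $K$-module of cocycles in $C^j$. The inclusion $E\to C^j$ is a cocycle in $\Hom_K(E,C^\bullet)$, so it factors through $\nabla:C^{j-1}\to C^j$. Thus $\rH^j(C^\bullet)=0$.
\end{proof}

\subsection{Base Change}

\begin{cor}\label{bc}
Let $k\to k'$ be any ring homomorphism, and denote base change by a prime. If $W$ or $k'$ is flat over $k$, then
\[
\R\G_{K,S}(W)\otimes^{\mathbf L}k'\simeq\R\G_{K',S'}(W\otimes k')
\]
in the derived category of $k'$-modules.
\end{cor}
\begin{proof}
By the proof of Theorem \ref{derham}, applied termwise to an injective resolution, $\R\G_{K,S}(W)$ is represented over $k$ by the \v Cech complex of $\DR(W)$ for a finite affine cover of $Q$. This complex is bounded and commutes with base change. Its terms are flat if $W$ is.
\end{proof}

\noindent For flat extensions of a Noetherian ring this is contained in \cite[Theorem D]{h-flat}. The corollary also allows reduction modulo a prime.

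\section{Cohomology of Standard Modules}

\subsection{The de Rham Resolution}

\begin{prop}\label{res}
Let $V$ be an $(\fh,S)$-module and $W=\ind_\fh^\fg V^\#$.
\begin{enumerate}
\item The cohomology sheaves $\sH^j(\DR(W))$ vanish for $j\ne d$.
\item There is a natural isomorphism $\sH^d(\DR(W))\simeq\sI(V)$, compatible with the actions of $\U(\fg)$ and $K$.
\item The sheaf $\sI(V)$ has an exhaustive filtration $F_0\subset F_1\subset\cdots$ by $i^{-1}\sO_X$-submodules, with
\[
F_n/F_{n-1}\simeq\sL(V\otimes\det N\otimes\Sym^nN).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Filter $\DR(W)$ by $F_n\DR^j=\Omega_Q^j\otimes\sL(F_{n+j-d}W)$. In \eqref{diff}, the action of $\eta_m$ on $W$ raises the degree filtration of $W$ by at most one, and all other terms preserve it. So $\nabla$ preserves the filtration. By \eqref{pbw}, the associated graded complex is obtained by applying $\sL$ to
\[
\wedge^{d-\bullet}(\fk/\fs)\otimes\Sym(\fg/\fh)\otimes\det(\fk/\fs)^*\otimes V^\#,
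\]
with the Koszul differential of the inclusion $\fk/\fs\to\fg/\fh$. This inclusion is split over $k$ with cokernel $N$. Hence, for any $V$, the graded complex has cohomology only in degree $d$, where it is $\sL(\Sym N\otimes\det N\otimes V)$. The filtration is exhaustive and bounded below. This proves (1), and gives a filtration of $\sH^d$ with the quotients listed in (3).

For (2), we present both sheaves as quotients of $\U(\fg)\otimes_k\sM$. Write $u\otimes m$ for the section $m\otimes(1\otimes\iota(u))$ of $\sI(V)$. Then $\fg$ acts by left multiplication on $u$. Since $\fg_Q=\fh_Q+\sO_Q\otimes\fk$, the tensor product over $\U(\fg_Q)$ imposes exactly the relations
\begin{align}
\textstyle\sum u\xi_j\otimes f_jm&=u\otimes\eta m &&\text{for }\eta=\textstyle\sum f_j\otimes\xi_j\in\fh_Q,\label{rel1}\\
u\xi\otimes m&=u\otimes\ell_\xi m &&\text{for }\xi\in\fk.\label{rel2}
\end{align}
The relation for a section $f\otimes\xi$ of $\sO_Q\otimes\fk$ is \eqref{rel2} applied to $fm$.

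On the other hand, the map $u\otimes m\mapsto(a\mapsto\Ad(a^{-1})u\otimes m(a))$ identifies $\U(\fg)\otimes_k\sM$ with $\omega_Q\otimes\sL(\U(\fg)\otimes V^\#)$. As $\sL$ is exact, the quotient by \eqref{rel1} is $\omega_Q\otimes\sL(W)=\DR^d(W)$. Here $\mu$ is left multiplication on $u$, and $K$ acts diagonally.

Locally, every section of $\DR^{d-1}(W)$ is a sum of sections $\iota_\xi\alpha$ with $\alpha\in\DR^d(W)$ and $\xi\in\fk$. By \eqref{cartan}, the image of $\nabla$ in degree $d$ is therefore spanned by the sections
\[
(\mu(\xi)-\ell_\xi)(u\otimes m)=\xi u\otimes m-[\xi,u]\otimes m-u\otimes\ell_\xi m=u\xi\otimes m-u\otimes\ell_\xi m .
\]
These are the relations \eqref{rel2}, which proves (2).

Finally, $F_n$ is spanned by the sections $u\otimes m$ with $\deg u\le n$. A function $f\in\sO_X$ sends $u\otimes m$ to $u\otimes fm$ modulo terms of lower degree. This proves (3).
\end{proof}

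By (3), the functor $\sI$ is exact and the sheaves $\R^qi_+\sV$ are quasi-coherent on $X$. The quasi-isomorphism $\DR(W)[d]\to\sI(V)$ is linear over $\U(\fg)/\mathrm{Ann}(W)$ and kills the image of every $\iota_\xi$. It is thus a morphism of equivariant complexes in the sense of \cite{mp,kit}, and it respects the infinitesimal character when there is one.

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be a module. Theorem \ref{derham} and Proposition \ref{res} give natural isomorphisms of $(\fg,K)$-modules
\begin{equation}\label{coh}
\R^{d+j}\G_{K,S}(\ind_\fh^\fg V^\#)\simeq\rH^j(Q,\sI(V))=\rH^j(X,i_+\sV)
\end{equation}
for all $j\in\ZZ$. The spectral sequence \eqref{ss} is the Leray spectral sequence of $i$ for $\sI(V)$. It is $K$-equivariant by \S\ref{actions}, and its terms are $(\fg,K)$-modules because $\mu=\ell$ on $\sI(V)$.

Suppose $V$ is injective. It is then an injective $S$-module, so the quotients in Proposition \ref{res}(3) have no higher cohomology by Lemma \ref{acyc}. Cohomology on $Q$ commutes with filtered colimits, so $\sI(V)$ has none either. Hence the $\rH^j(X,i_+\sV)$ are the right derived functors of $V\mapsto\G(Q,\sI(V))$. The total derived functor is the object $\R\G(X,i_+\sV)$ of $\mathrm D^+(\fg,K)$ meant in the statement.

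Now represent $V$ by a bounded below complex of injectives $V^\bullet$, and let $J^{\bullet,\bullet}$ be a Cartan--Eilenberg resolution of $\ind_\fh^\fg (V^\bullet)^\#$. By \eqref{coh}, each column $\G_{K,S}(J^{m,\bullet})$ has cohomology only in degree $d$, where it is $\G(Q,\sI(V^m))$. Truncating the columns gives quasi-isomorphisms
\[
\mathrm{Tot}\,\G_{K,S}(J)\longleftarrow\mathrm{Tot}\,\tau_{\le d}\G_{K,S}(J)\longrightarrow\G(Q,\sI(V^\bullet))[-d].
\]
The left side is $\R\G_{K,S}(\ind_\fh^\fg V^\#)$, because induction is exact.
\end{proof}

\begin{cor}\label{dedekind}
Let $k$ be a Dedekind domain. Suppose $Q$ is proper over $k$ and $V$ is finitely generated and projective over $k$. Then $\R^j\G_{K,S}(\ind_\fh^\fg V^\#)$ vanishes for $j<d$. For $j=d$ it is isomorphic to $\G(X,i_+\sV)$ and is a projective $k$-module.
\end{cor}
\begin{proof}
The vanishing and the isomorphism are \eqref{coh}. For projectivity we use Hayashi's filtration argument, described in the introduction of \cite{hj}. The quotient $\G(Q,F_n)/\G(Q,F_{n-1})$ embeds in the sections of a vector bundle on $Q$. It is therefore finitely generated and torsion-free, hence projective. So the filtration of $\G(Q,\sI(V))$ splits over $k$.
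\end{proof}

\subsection{The Role of the Stabilizer}

\begin{ex}\label{nonsmooth}
The smoothness of $S$ is necessary. Let $k$ be a field of characteristic $p$, and take
\[
G=\mathbb G_m^2,\qquad K=\{(t,t^p)\},\qquad H=\mathbb G_m\times1 .
\]
Then $S=\mu_p$ and $Q=X=\mathbb G_m$, so $d=1$ and $\rH^0(X,i_+\sO_Q)\ne0$. But $\fs=\fk$, so $\G_{K,S}=\Ind_S^K$. This functor is exact because $Q$ is affine. Hence $\R^1\G_{K,S}=0$.
\end{ex}

\begin{ex}\label{levi}
Over $\CC$, the derived Zuckerman functors do not change when $S$ is replaced by a Levi factor \cite[Theorem 1.13]{mp}. This fails over $\ZZ$. If $G=K=S=\mathbb G_a$, then $\G_{K,S}$ is the identity, whereas Theorem \ref{derham} gives
\[
\R^1\G_{K,1}(\ZZ)=\ZZ[t]\,dt/d\ZZ[t]=\textstyle\bigoplus_{n\ge1}\ZZ/n .
\]
\end{ex}

\section{The Spectral Sequence}

\subsection{The Amplitude Theorem}
We first show that $c$ is detected by any vector bundle.

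\begin{lem}\label{detect}
If $\sE$ is a vector bundle on $Q$ of everywhere positive rank, then $\R^ci_*\sE\ne0$.
\end{lem}
\begin{proof}
Choose an affine open $U\subset X$ and a quasi-coherent sheaf $\sF$ such that $\rH^c(Y,\sF)\ne0$, where $Y=i^{-1}U$. On quasi-coherent sheaves, $\rH^c(Y,\text{ - })$ is right exact and commutes with direct sums. Since $Y$ is quasi-affine, $\sE^*\otimes\sF$ is globally generated on $Y$. The map $\sE\otimes\sE^*\otimes\sF\to\sF$ is onto, so $\sF|_Y$ is a quotient of a direct sum of copies of $\sE|_Y$. Hence $\rH^c(Y,\sE)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amp}]
Part (1) follows from Proposition \ref{res}(3), since $\R^qi_*$ commutes with filtered colimits.

For (2), put $W_1=\U(\fk)\otimes_{\U(\fs)}\det(\fg/\fh)$. The tensor identity and induction in stages give
\[
W=\ind_\fh^\fg V^\#=\U(\fg)\otimes_{\U(\fk)}W_1 .
\]
The action $\mu$ then gives an isomorphism of complexes
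\[
\U(\fg)\otimes_{\U(\fk)}\DR(W_1)\simeq\DR(W).
\]
As $\U(\fk)$ is a summand of $\U(\fg)$, the sheaf $\sH^d(\DR(W_1))$ is a direct summand of $\sI(V)$ as a sheaf of $k$-modules. Apply Proposition \ref{res} with $(K,S)$ in place of $(G,H)$. In that case $N=0$, so this summand is a line bundle on $Q$. Lemma \ref{detect} completes the proof of (2).

For (3), we may assume that $k$ is algebraically closed. Indeed, $\R^qi_+$ commutes with field extensions, and so does $c$ by Lemma \ref{detect}. Let $u(\text{ - })$ denote the restricted enveloping algebra. Since $V^\#$ is restricted, the module $W=\ind_\fh^\fg V^\#$ has the nonzero finite-dimensional quotient
\[
W_0=u(\fg)\otimes_{u(\fh)}V^\# .
\]
The differentials of both de Rham complexes are linear over $p$th powers. Let $f\in\sO_Q$ act on them by $f^p$. Then
\[
\sI(V)=\sH^d(\DR(W))\longrightarrow\sH^d(\DR(W_0))
\]
is a surjection of quasi-coherent sheaves on $Q$. It remains surjective after applying $\R^ci_*$. By Lemma \ref{detect}, it suffices to show that the target is a vector bundle of positive rank.

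Let $\xi\in\fk$. The operators $\mu(\xi)$ and $\ell_\xi$ on $\sL(W_0)$ commute, because $[\ell_\xi,\mu(\xi)]=\mu([\xi,\xi])=0$. Both actions are restricted. Therefore
\[
(\nabla_{\bar\xi})^p=\mu(\xi)^p-\ell_\xi^p=\mu(\xi^{[p]})-\ell_{\xi^{[p]}}=\nabla_{\overline{\xi^{[p]}}},
\]
and likewise $\bar\xi^{\,p}=\overline{\xi^{[p]}}$ on $\sO_Q$. The $p$-curvature is $p$-linear and the $\bar\xi$ generate the tangent sheaf, so the $p$-curvature of $\sL(W_0)$ vanishes.

We now use two theorems of Cartier \cite[Theorems 5.1 and 7.2]{katz}. A connection with vanishing $p$-curvature is Zariski locally trivial, and $\sH^d(\Omega_Q^\bullet)$ is a line bundle for the action through $p$th powers. Together they show that $\sH^d(\DR(W_0))$ is a vector bundle of rank $\dim W_0>0$.
\end{proof}

\subsection{Partial Flag Varieties}
Let $k$ be algebraically closed of characteristic different from $2$. Let $G$ be connected reductive with an involution $\theta$, let $K\to G^\theta$ be \'etale, and let $H=P$ be any parabolic subgroup. Then (H2) holds, because $S$ is \'etale over $(P\cap\theta P)^\theta$, which is smooth.

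Choose a $\theta$-stable maximal torus $T\subset P$ \cite[\S4]{spr}. Let $\Sigma_\fp=\Sigma_\fl\sqcup\Sigma_\fn$ be the roots of $P$, divided into those of the Levi factor containing $T$ and those of the unipotent radical. Call a cocharacter $\nu$ of $T$ \emph{admissible} if $\theta\nu=-\nu$ and
\[
\langle\alpha,\nu\rangle\ge0\ \text{ on }\ \Sigma_\fp\cap-\theta\Sigma_\fp,\qquad
\langle\alpha,\nu\rangle>0\ \text{ on }\ \Sigma_\fn\cap-\theta\Sigma_\fn .
\]
If $\gamma$ is a cocharacter defining $P$, then $\gamma-\theta\gamma$ is admissible. Put
\[
m(\nu)=\#\{\alpha\in\Sigma_\fl:\langle\alpha,\nu\rangle>0\}.
\]

\begin{thm}\label{roots}
We have $c\le m(\nu)$ for every admissible $\nu$. In particular, if some admissible $\nu$ vanishes on $\Sigma_\fl$, then $i$ is affine and
\[
\rH^r(X,\R^0i_+\sV)\simeq\R^{d+r}\G_{K,S}(\ind_\fp^\fg V^\#)
\]
for all $V$ and all $r$.
\end{thm}

\noindent For a Borel subgroup, affineness is a theorem of Beilinson and Bernstein \cite[\S4]{hmsw}. The second step below follows their reduction to a $G$-orbit.

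\begin{proof}
We first show that $i$ is affine whenever $\theta\nu=-\nu$, and $\nu$ is zero on $\Sigma_\fl$ and positive on $\Sigma_\fn\cap-\theta\Sigma_\fn$. The third step reduces to this case.

\emph{Step 1.} Put $P_1=P$ and $P_2=\theta P$. We claim that $P_1P_2\subset G$ is an affine variety. Let $M$ be the centralizer of $\nu$. Let $U^+$ and $U^-$ be the unipotent groups on whose roots $\nu$ is positive and negative, respectively. The Levi factors of both $P_j$ lie in $M$, so
\[
P_j=(P_j\cap U^+)(P_j\cap M)(P_j\cap U^-).
\]
A root of $\Sigma_\fn$ on which $\nu$ is negative lies neither in $\theta\Sigma_\fl$ nor in $-\theta\Sigma_\fn$, so it lies in $\theta\Sigma_\fn$. Hence $P_1\cap U^-\subset P_2$. Applying $\theta$ gives $P_2\cap U^+\subset P_1$. Since $P_1\cap M$ normalizes $P_1\cap U^+$, we obtain
\[
P_1P_2=(P_1\cap U^+)\cdot(P_1\cap M)(P_2\cap M)\cdot(P_2\cap U^-).
\]
No root of $M$ lies in $\Sigma_\fn\cap-\theta\Sigma_\fn$. So the parabolic subgroups $P_1\cap M$ and $P_2\cap M$ contain a common Borel subgroup of $M$, and their product is closed in $M$. Thus $P_1P_2$ is closed in the affine open set $U^+MU^-\simeq U^+\times M\times U^-$.

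\emph{Step 2.} Let $Z$ be the $G$-orbit of the base point in $G/P_1\times G/P_2$. Its preimage in $G\times G$ is isomorphic to $G\times P_1P_2$. By Step 1 and faithfully flat descent, $Z$ is affinely embedded.

The map $\sigma(gP)=(gP_1,\theta(g)P_2)$ identifies $X$ with the fixed locus of the involution $(y,z)\mapsto(\theta z,\theta y)$. It identifies $\sigma^{-1}Z$ with the fixed locus in $Z$. At a fixed point, $\fg$ maps onto the tangent space of $Z$, compatibly with the involutions. Since $2$ is invertible, $\fk=\fg^\theta$ maps onto the tangent space of $\sigma^{-1}Z$. Hence every $K$-orbit in $\sigma^{-1}Z$ is open, and therefore also closed. So $Q$ is closed in $\sigma^{-1}Z$, which is affinely embedded in $X$.

\emph{Step 3.} Let $\nu$ be any admissible cocharacter. Let $P'\subset P$ be the parabolic subgroup with roots
\[
\Sigma_\fn\cup\{\alpha\in\Sigma_\fl:\langle\alpha,\nu\rangle\le0\}.
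\]
If $\alpha\in\Sigma_\fl\cap\theta\Sigma_\fp$, then $-\alpha\in\Sigma_\fp\cap-\theta\Sigma_\fp$, so $\langle\alpha,\nu\rangle\le0$. Hence $P\cap\theta P\subset P'$, and the preimage of $P'$ in $K$ is again $S$. Thus $i=\rho\circ i'$, where $i':Q\to G/P'$ is an orbit inclusion and $\rho:G/P'\to X$ is projective with fibers of dimension $m(\nu)$.

The cocharacter $\nu$ vanishes on the Levi roots of $P'$. Let $\alpha\in\Sigma_{\fn'}\cap-\theta\Sigma_{\fn'}$. By admissibility,
\[
\langle-\theta\alpha,\nu\rangle=\langle\alpha,\nu\rangle\ge0 .
\]
Since $\nu$ is negative on $\Sigma_{\fn'}\cap\Sigma_\fl$, both $\alpha$ and $-\theta\alpha$ lie in $\Sigma_\fn$. So in fact $\langle\alpha,\nu\rangle>0$. By the first two steps, $i'$ is affine. Therefore $\R^qi_*\sF=\R^q\rho_*(i'_*\sF)=0$ for $q>m(\nu)$. The last assertion follows from Theorems \ref{main} and \ref{amp}.
\end{proof}

Over $\CC$, global sections are exact for an anti-dominant twist \cite[\S5.1]{kit}. Combining this with \eqref{ss} gives a vanishing theorem for induction from an arbitrary parabolic.

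\begin{cor}
In the situation of Theorem \ref{old}, suppose the twist is anti-dominant and $\nu$ is admissible. Then $\R^j\G_{K,S}(\ind_\fp^\fg V^\#)=0$ unless $d\le j\le d+m(\nu)$.
\end{cor}

\subsection{Examples}
When $Q$ is open we have $N=0$, so $i_+\sV=\R i_*\sV$ by Proposition \ref{res}. For instance, the open orbit of $GL_n\times GL_1$ on $\PP^n$ is $\mathbb A^n\setminus\{0\}$. Here $c=n-1=m(\gamma-\theta\gamma)$, so the bound of Theorem \ref{roots} is attained for each of its possible values.

\begin{ex}\label{nondeg}
Let $k$ be a field and $n\ge2$. Let $K=GL_n\times GL_n$ act on $X=\PP^{2n-1}$. The open orbit $Q$ is the complement of two disjoint linear subspaces of codimension $n$. Take $\sV=\omega_X|_Q$. Then $\R^0i_+\sV=\omega_X$, and the only other nonzero direct image is $\R^{n-1}i_+\sV$. In particular,
\[
E_2^{2n-1,0}=\rH^{2n-1}(X,\omega_X)=k .
\]
But $Q$ is a $\mathbb G_m$-bundle over $\PP^{n-1}\times\PP^{n-1}$, so $\rH^{2n-1}(Q,\sV)=0$. The differential
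\[
E_n^{n-1,n-1}\longrightarrow E_n^{2n-1,0}
\]
is therefore nonzero.

Over $\CC$ this is the pair of the quasi-split group $U(n,n)$. The example corrects two remarks in \S5.2 of the arXiv version of \cite{kit}, neither of which affects Theorem \ref{old}. First, $i_+$ need not be exact for the open orbit of a quasi-split group. Second, the identity in the Grothendieck group deduced there from the spectral sequence holds for alternating sums, but not degree by degree.
\end{ex}

\begin{ex}\label{torsion}
Let $k=\ZZ$, and let $X$ be the Grassmannian of planes in a free module $E$ of rank $4$. Let $K\subset GL(E)$ be the stabilizer of a partial flag $E_2\subset E_3$. Consider the orbit
\[
Q=\{\Lambda:\ \dim(\Lambda\cap E_2)=1,\ \Lambda\not\subset E_3\},
\]
with $V$ trivial. The stabilizer is an intersection of two parabolic subgroups containing a common maximal torus, so it is smooth.

Away from the point $E_2$, the closure of $Q$ is smooth and $Q$ is the complement of a divisor in it. So $i$ is affine there. In the chart $\Hom(E_2,E/E_2)$, the orbit is the set $Y$ of rank one matrices with nonzero last row, and
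\[
Y\simeq(\mathbb A^2\setminus\{0\})\times\mathbb A^1 .
\]
Hence $c=1$ over $\ZZ$ and over every field.

Over $\CC$, the complex $i_+\sO_Q$ corresponds under the Riemann--Hilbert correspondence to $\R i_*\CC_Q[3]$. The latter is perverse away from $E_2$ and has zero costalk at $E_2$. Since $Y$ is conical and homotopy equivalent to $S^3$, its stalk at $E_2$ lies in degrees $-3$ and $0$. It is therefore perverse, and $\R^1i_+\sO_Q=0$ over $\CC$, although $i$ is not affine.

Over $\ZZ$, the sheaf $\R^1i_+\sO_Q$ is the top cohomology of a bounded complex of flat modules, as in Corollary \ref{bc}. Its formation thus commutes with every base change. So it is a torsion sheaf, and by Theorem \ref{amp}(3) its reduction modulo every prime is nonzero. Over the integers, the higher direct image records a failure of affineness which is invisible to the complex standard module.
\end{ex}

\end{document}
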